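\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Stable intersections with the Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Kakutani's theorem the Brownian path $B\subseteq\R^d$ ($d\geq3$) can hit a compact set $K$ exactly when $K$ has positive capacity. We determine when the intersection is stable, in the sense that it survives every $C^1$-small perturbation of $K$, even one chosen after seeing the path. For $d\geq4$ and every porous $K$ this happens, almost surely, if and only if $B$ meets a subset of $K$ that satisfies the capacity density condition. For $d=3$ we prove the same when $K$ is uniformly disconnected or has Assouad dimension less than $2$. The condition is sufficient for every compact set, and porosity cannot be omitted from the converse. It follows that sets of Hausdorff dimension arbitrarily close to $d$ may never be hit stably, whereas two independent Brownian paths from the origin of $\R^3$ intersect stably almost surely.
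\end{abstract}

\section{Introduction}

The question is easiest to explain for straight lines. If a compact set in the plane has Hausdorff dimension $s>1$, then by Marstrand's slicing theorem a random line meets it with positive probability, and the slice can have dimension as close to $s-1$ as we like \cite[Chapter 10]{Ma}. This does not tell us whether the intersection disappears when the set is slightly bent. For two smooth curves transversality rules that out. For fractals no tangents are available, and something else has to take their place.

Now replace the line by the range $B$ of a Brownian motion in $\R^d$, $d\geq3$, started at the origin. For a fixed compact set $K\subseteq\R^d\setminus\{0\}$ the slice $B\cap K$ is well understood. It is non-empty with positive probability if and only if $K$ has positive Newtonian capacity (Kakutani's theorem, see \cite[Chapter 8]{MP}). Farkas \cite{Fa} constructed the corresponding slice measures, and showed that their existence is governed by the same capacity. In these results the exceptional event depends on $K$. So they say nothing about a perturbation of $K$ that is chosen after the path has been seen.

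We say that a closed set $B$ and a compact set $K$ \emph{intersect stably} if there exists $\varepsilon>0$ such that
\begin{equation}\label{eq:stable}
B\cap(\id+h)(K)\neq\emptyset
\end{equation}
for every $C^1$ map $h:\R^d\to\R^d$ with $|h|\leq\varepsilon$ and $\|Dh\|\leq\varepsilon$. Our aim is to find the analogue of Kakutani's theorem for stable intersections. It turns out that positive capacity has to be replaced by uniformly positive capacity. A non-empty compact set $F$ satisfies the \emph{capacity density condition}, or is \emph{uniformly fat}, if there exist $c,r_0>0$ such that
\begin{equation}\label{eq:fat}
\Cp(F\cap D(x,r))\geq c\,r^{d-2}\qquad(x\in F,\ 0<r\leq r_0),
\end{equation}
where $D(x,r)$ is the closed ball. Let $K_R$ be the union of all uniformly fat subsets of $K$.

\begin{thm}\label{thm:main}
Let $B$ be a Brownian path in $\R^d$, $d\geq3$, and let $K\subseteq\R^d\setminus\{0\}$ be a porous compact set. If $d=3$, assume in addition that $K$ is uniformly disconnected or has Assouad dimension less than $2$. Then almost surely
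\[
B\text{ and }K\text{ intersect stably}\quad\Longleftrightarrow\quad B\cap K_R\neq\emptyset.
\]
In particular, a stable intersection has positive probability if and only if $K$ contains a uniformly fat set.
\end{thm}

\begin{rem}
The implication $\Leftarrow$ holds for every compact set. The implication $\Rightarrow$ is false without porosity, see Proposition \ref{prop:examples}. The additional hypothesis for $d=3$ is used only to verify assumption (D) below. We have not removed it.
\end{rem}

\subsection{Notations}

\subsubsection{General conventions}

Throughout the paper $d\geq3$, $W$ is a Brownian motion in $\R^d$ and $B=W([0,\infty))$. This is a closed set by transience. We write $P_x$ for the law of $W$ started at $x$, and $P=P_0$. The capacity $\Cp$ is taken for the kernel $|x-y|^{2-d}$, so that $\Cp(D(x,r))=r^{d-2}$.

Let $A^{(r)}=\{x:\dist(x,A)\leq r\}$. An \emph{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. A set $K$ is \emph{uniformly disconnected} if for some $c>0$ no two distinct points $x,y\in K$ are joined by a $c|x-y|$-chain in $K$. A compact set is \emph{Ahlfors regular of dimension $s$} if it carries a measure that gives mass comparable to $r^s$ to every ball of radius $r\leq1$ centred in the set. We write $\dim_H$ and $\dim_A$ for the Hausdorff and the Assouad dimension. The letters $c$ and $C$ denote positive constants that may change from line to line.

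\subsubsection{Special assumptions for the converse}

A \emph{microset} of $K$ is a non-empty Hausdorff limit of sets of the form $(\lambda K+z)\cap D(0,3)$ with $\lambda>0$ and $z\in\R^d$. We use the following two assumptions.
\begin{itemize}
\item[(P)] $K$ is \emph{porous}: there exists $0<\kappa<1$ such that every ball $D(x,r)$ contains a point at distance at least $\kappa r$ from $K$.
\item[(D)] For every microset $K'$ of $K$ and every starting point, $K'\cap B$ is almost surely totally disconnected.
\end{itemize}
Assumption (P) is equivalent to $\dim_AK<d$ \cite[Theorem 5.2]{Lu}. We show in Lemma \ref{lem:D} that the sets in Theorem \ref{thm:main} satisfy (D).

\subsection{The fat part of a set}

We call a non-empty compact set $F$ \emph{$s$-thick} if there exist $C_0,r_0>0$ such that for every $x\in F$ and $0<r\leq r_0$ there is a probability measure $\mu$ on $F\cap D(x,r)$ with
\begin{equation}\label{eq:thick}
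\mu(D(y,u))\leq C_0(u/r)^s\qquad(y\in\R^d,\ u>0).
\end{equation}
An Ahlfors regular set of dimension $s$ is $s$-thick. The following is a form of Lewis's self-improvement theorem.

\begin{prop}\label{prop:lewis}
A compact set is uniformly fat if and only if it is $s$-thick for some $s>d-2$.
\end{prop}

Indeed, by \cite[Theorem 1]{Le} the density condition \eqref{eq:fat} implies the same condition for the $q$-capacity for some $1<q<2$. That capacity is dominated by the Hausdorff content of dimension $d-q$, so Frostman's lemma gives \eqref{eq:thick} with $s=d-q$. Conversely, if $s>d-2$ then the measure in \eqref{eq:thick} has energy at most $Cr^{2-d}$.

For fixed $s,C_0,r_0$, the closure of the union of all $s$-thick subsets of $K$ with these constants is again $s$-thick, as one sees by taking weak limits of the measures. Hence $K_R$ is a countable union of uniformly fat sets. In particular $K_R$ is non-polar whenever it is non-empty.

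\subsection{Summary of the main results}

The two halves of Theorem \ref{thm:main} are proved in stronger forms. The first, proved in Section \ref{sec:nondeg}, also shows that the perturbed slices are large.

\begin{thm}\label{thm:suff}
Let $F$ be $s$-thick with $s>d-2$ and let $0<t<s+2-d$. For every starting point, almost surely on the event $B\cap F\neq\emptyset$, there exists $\varepsilon>0$ with the following property. For every $h:F\to\R^d$ with $|h|\leq\varepsilon$ and $\Lip h\leq\varepsilon$, the set $B\cap(\id+h)(F)$ contains an Ahlfors regular set of dimension at least $t$.
\end{thm}

The second is the deeper one and occupies Sections \ref{sec:clusters} and \ref{sec:deg}.

\begin{thm}\label{thm:nec}
Let $K\subseteq\R^d\setminus\{0\}$ be a compact set that satisfies (P) and (D). Almost surely, if $B$ and $K$ intersect stably then $B\cap K_R\neq\emptyset$.
\end{thm}

In Section \ref{sec:examples} we show that the Hausdorff dimension does not decide stability, and that porosity is needed.

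\begin{prop}\label{prop:examples}
Let $d\geq3$.
\begin{itemize}
\item[i)] There are compact sets of Hausdorff dimension arbitrarily close to $d$ that almost surely do not intersect $B$ stably.
\item[ii)] There is a compact set $K\subseteq\R^d\setminus\{0\}$ with $K_R=\emptyset$ that intersects $B$ stably with positive probability.
\end{itemize}
\end{prop}

Stable intersections of fractals go back to the work of Newhouse \cite{Ne} in dynamics. Moreira and Yoccoz \cite{MY} proved that a generic pair of regular Cantor sets on the line, with sum of dimensions greater than $1$, has stably intersecting translates. Moreira \cite{Mo} showed that this fails in the $C^1$ topology, and Asaoka \cite{As} gave $C^1$-stable examples in higher dimensions. In those papers the perturbation acts on the dynamics that defines the sets. Here the sets are arbitrary and the perturbation acts on the ambient space.

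For random sets, the closest earlier results control the intersections with all members of a family whose metric entropy is small. Bass and Khoshnevisan \cite{BK} did this for Brownian additive functionals, Peres and Rams \cite{PR} for linear slices of fractal percolation, and Shmerkin and Suomala \cite{SS} for a wide class of random measures. A $C^1$ neighbourhood of the identity is too large for a global entropy bound. We take a union bound only inside one ball and across one step of scales, where a perturbation is almost a translation. The estimate for a single step, Lemma \ref{lem:occupation}, is of the type proved in \cite{BK}.

For Theorem \ref{thm:nec} we have to extract a deterministic fat set from a random intersection. We attach to each cube the normalised probability that it contains an intersection point which cannot be removed at that scale or any smaller one. These numbers satisfy a nonlinear recursion, with a concavity similar to that in Lyons's treatment of percolation on trees \cite{Ly}. There is also a quadratic bound, because one rare obstacle can be moved into a hole of $K$. The principle that isolated rare obstacles can be avoided is familiar from multiscale arguments such as \cite{BS}. The recursion forces the cubes with non-negligible values to branch with an exponent strictly greater than $d-2$. This yields the fat set, and it leaves no critical case undecided.

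\subsection{Application}

Let $C_\Phi$ be the capacity for the kernel $\Phi(x,y)=(|x|^{d-2}+|y|^{d-2})/|x-y|^{d-2}$. By \cite{BPP}, the probability that $B$ meets a compact set $A\not\ni0$ lies between $C_\Phi(A)$ and $2C_\Phi(A)$. This passes to increasing unions. Hence for $K$ as in Theorem \ref{thm:main}
\[
C_\Phi(K_R)\leq P(B\text{ and }K\text{ intersect stably})\leq2C_\Phi(K_R).
\]

Farkas \cite[Section 1.4]{Fa} is concerned with lower bounds for the dimension of a slice that hold almost surely when the slice is non-empty. If $K$ is Ahlfors regular of dimension $s>d-2$, for instance a self-similar set with the open set condition, then Theorem \ref{thm:suff} gives such a bound for all nearby sets at once: almost surely on $B\cap K\neq\emptyset$,
\[
\liminf_{\|h\|_{C^1}\to0}\ \dim_H\big(B\cap(\id+h)(K)\big)\geq s+2-d.
\]

The theorem also applies when $K$ is itself a Brownian path.

\begin{cor}
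Let $W$ and $W'$ be independent Brownian motions in $\R^3$ started at the origin. Almost surely $W([0,1])$ and $W'([0,1])$ intersect stably.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:suff} with $F=D(0,1)$, $s=3$, $t=3/2$ and $h=0$. It shows that the range of $W$ contains a uniformly fat set. This set is hit by $W'$ with positive probability, and then it is hit stably. By transience, for some $T$ the sets $W([0,T])$ and $W'([0,T])$ intersect stably with positive probability. This event increases with $T$, and by scaling its probability does not depend on $T$. Let $T\to0$ and use Blumenthal's zero-one law.
\end{proof}

\section{Preliminary remarks}

This section collects two geometric facts and two estimates on the dependence between parts of the Brownian path.

\subsection{Lipschitz maps and Cantor sets}

\begin{rem}\label{rem:kirsz}
Let $H\subseteq\R^d$ and let $h:H\to\R^d$ satisfy $|h|\leq a$ and $\Lip h\leq a'$. Kirszbraun's theorem, followed by the nearest point projection onto $D(0,a)$, extends $h$ to $\R^d$ with the same bounds. Mollification preserves the bounds and changes $h$ uniformly little. So in \eqref{eq:stable} we may equivalently use all maps $h:K\to\R^d$ with $|h|\leq\varepsilon$ and $\Lip h\leq\varepsilon$.
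\end{rem}

\begin{lem}\label{lem:cantor}
Let $N\geq2$, $0<\rho\leq1/2$ and $r>0$. Let $y_w\in\R^d$ be indexed by the finite words in $\{1,\dots,N\}$, and assume that
\[
|y_{wi}-y_w|\leq r\rho^{|w|},\qquad|y_{wi}-y_{wj}|\geq5r\rho^{|w|+1}\quad(i\neq j).
\]
The limits along infinite words form a set $F\subseteq D(y_\emptyset,2r)$ that is Ahlfors regular of dimension $\log N/\log(1/\rho)$. If this dimension exceeds $d-2$ then $\Cp(F)\geq c\,r^{d-2}$, where $c$ depends only on $d$, $N$ and $\rho$.
\end{lem}

\begin{proof}
The limits of the words that start with $w$ lie in $D(y_w,2r\rho^{|w|})$. The corresponding sets for $wi$ and $wj$ are at least $r\rho^{|w|+1}$ apart. Both claims follow by giving mass $N^{-|w|}$ to each of these sets.
\end{proof}

\subsection{Brownian motion started from infinity}

In this subsection an \emph{event} is a Borel family $A$ of closed subsets of $\R^d$ (for the Fell topology) with $\emptyset\notin A$. It is \emph{increasing} if it is closed under taking closed supersets. It is \emph{determined in} a compact set $H$ if $B\in A$ is equivalent to $B\cap H\in A$. For an event that is determined in a compact set let
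\[
m(A)=\lim_{|y|\to\infty}|y|^{d-2}P_y(B\in A).
\]
If $A$ is determined in $D(x,R)$ then $m(A)=R^{d-2}P_\sigma(B\in A)$, where the starting distribution $\sigma$ is uniform on $\partial D(x,R)$. So $m$ is a finite measure on such events. It is translation invariant and homogeneous of degree $d-2$ under scaling. We use repeatedly that the hitting distribution of $D(x,R)$ from a point $y$ with $|y-x|\geq2R$ is comparable to $(R/|y-x|)^{d-2}\sigma$. The constants in this subsection depend only on $d$.

\begin{lem}\label{lem:lower}
If $A_1$ and $A_2$ are increasing and determined in $D(x,R)$ then
\[
m(A_1\cap A_2)\geq cR^{2-d}m(A_1)m(A_2).
\]
\end{lem}

\begin{proof}
Consider the successive times at which the path reaches $\partial D(x,2R)$ after a visit to $D(x,R)$. Let $T$ be the first of them with $W([0,T])\in A_1$. This stopping time is finite when $B\in A_1$. By the strong Markov property the range after $T$ belongs to $A_2$ with conditional probability at least $cR^{2-d}m(A_2)$. In that case $B\in A_1\cap A_2$.
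\end{proof}

\begin{lem}\label{lem:upper}
There exist $C$ and $\lambda_*$ with the following property. Let $R/\rho\geq\lambda_*$ and let $k$ be an integer with $1\leq k\leq(R/\rho)^{1/3}$. Let $A_1$ be determined in $D(x,\rho)$, and let $A_2$ be determined in a compact subset of $\{y:|y-x|\geq R\}$. Then
\[
m(A_1\cap A_2)\leq CkR^{2-d}m(A_1)m(A_2)+2^{-k}R^{d-2}.
\]
\end{lem}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_4$ be the spheres about $x$ of radii $\rho$, $2\rho$, $R/2$ and $R$, and let $\delta=(\rho/R)^{d-2}$. Start the path far away. A \emph{passage} is one of the successive pieces of the path from a hit of $\Sigma_3$ to the next hit of $\Sigma_4$. An \emph{excursion} is one of the successive pieces from a hit of $\Sigma_1$ to the next hit of $\Sigma_2$. Each passage is followed by another with probability $2^{2-d}\leq1/2$, and the same holds for excursions. So the paths with more than $k$ passages or more than $k$ excursions contribute at most $2^{-k}R^{d-2}$.

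The event $A_1$ depends only on the list of excursions, and forces it to be non-empty. Let $\Lambda$ be the law of this list for the uniform starting distribution $\sigma$ on $\Sigma_1$. Then $\Lambda(A_1)=\rho^{2-d}m(A_1)$. The weight of a list under $\Lambda$ is the product of the following factors: $\sigma$ for the first point, the laws of the excursions given their starting points, the return kernels from $\Sigma_2$ to $\Sigma_1$, and the final escape probability $1-2^{2-d}$.

Condition on all pieces of the path outside the passages. This determines $A_2$. The passages become independent Brownian motions conditioned on their exit points on $\Sigma_4$. On non-empty lists, the law of the list of excursions within one passage is at most $C\delta\Lambda$. Indeed, the first entrance law is at most $C\delta\sigma$, killing at $\Sigma_4$ decreases the return kernels, and the ratio of Poisson kernels that comes from the conditioning is bounded.

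The return kernel from $\Sigma_2$ to $\Sigma_1$ is at least $c\sigma$. Hence, if the lengths of the first $j-1$ lists are prescribed, concatenation of $j$ lists maps $\Lambda^{\otimes j}$ to a measure at most $C^{j}\Lambda$. Suppose there are at most $k$ passages and at most $k$ excursions. Then there are at most $k^j$ choices of the $j$ passages that reach $\Sigma_1$, and at most $k^{j-1}$ choices of the lengths. The conditional probability of $A_1$ in this case is therefore at most
\[
\Lambda(A_1)\sum_{j\geq1}k^{2j-1}(C\delta)^j\leq2Ck\delta\,\Lambda(A_1),
\]
because $Ck^2\delta\leq1/2$ when $\lambda_*$ is large. Integrating over $A_2$ completes the proof.
\end{proof}

\section{Non-degenerate case}\label{sec:nondeg}

In this section we prove Theorem \ref{thm:suff}. Let $F$ be $s$-thick with constants $C_0$ and $r_0$, where $d-2<s\leq d$, and let $0<t<s+2-d$. Constants may depend on $d$, $s$ and $C_0$.

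\begin{lem}\label{lem:occupation}
There exist $a,\delta\in(0,1)$ with the following property. Let $\mu$ be a probability measure on $D(0,1)$ that satisfies \eqref{eq:thick} with $r=1$, and let $0<u<1$. With probability at least $2a$, for every $z\in D(0,\delta)$ the path $W|_{[0,1/2]}$ spends time at least $au^{d-s}$ in $(\operatorname{supp}\mu+z)^{(u)}$.
\end{lem}

\begin{proof}
Fix a non-zero smooth function $0\leq\varphi\leq1$ supported in $D(0,1)$. Let
\[
f(y)=u^{-d}\int\varphi\Big(\frac{y-w}{u}\Big)\dd\mu(w),\qquad Y(z)=\int_0^{1/2}f(W(\tau)-z)\dd\tau.
\]
Then $f\leq C_0u^{s-d}$, and $f$ vanishes outside $(\operatorname{supp}\mu)^{(u)}$. So it suffices to bound $\inf_{|z|\leq\delta}Y(z)$ from below by a constant, with probability bounded from below.

Let $G$ be the Green operator and let $\beta=\min\{1,s+2-d\}/2$. The measure $f(y)\dd y$ has total mass $\int\varphi$, and it gives mass at most $Cv^s$ to every ball of radius $v$. Since
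\[
\big||y|^{2-d}-|y'|^{2-d}\big|\leq C|y-y'|^\beta\big(|y|^{2-d-\beta}+|y'|^{2-d-\beta}\big),
\]
the function $Gf$ is bounded and $\beta$-H\"older, uniformly in $\mu$ and $u$. We have $EY(0)\geq c$, and $EY(0)^2\leq2\|Gf\|_\infty^2\leq C$ by the Markov property. The Paley--Zygmund inequality gives $P(Y(0)\geq c)\geq c$.

For $z,z'\in D(0,1)$ let $g=f(\cdot-z)-f(\cdot-z')$ and $V=Gg$. Then $\|V\|_\infty\leq C|z-z'|^\beta$, and by It\^o's formula
\[
Y(z)-Y(z')=V(0)-V(W(1/2))+\int_0^{1/2}\nabla V(W)\cdot\mathrm{d}W.
\]
Since $\frac12\Delta(V^2)=|\nabla V|^2-2Vg$, for every starting point $y$
\[
E_y\int_0^\infty|\nabla V(W(\tau))|^2\dd\tau\leq\|V\|_\infty^2+2\|V\|_\infty\big\|G|g|\big\|_\infty\leq C|z-z'|^\beta.
\]
By the Markov property the $k$th moment of this integral is at most $k!(C|z-z'|^\beta)^k$. The Burkholder--Davis--Gundy inequality gives $E|Y(z)-Y(z')|^{2k}\leq C_k|z-z'|^{\beta k}$. By Kolmogorov's continuity criterion $\sup_{|z|\leq\delta}|Y(z)-Y(0)|$ tends to $0$ in probability as $\delta\to0$, uniformly in $\mu$ and $u$. The statement follows.
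\end{proof}

Let $\rho>0$ be small, and put $u=\delta\rho/4$ and $N=\lceil\rho^{-t}\rceil$. Let $\mathcal Z\subseteq D(0,\delta)$ be a $u$-dense set of at most $C\rho^{-d}$ points. For $x\in F$ and $r\leq r_0$ we define sets $\mathcal G_k(x,r)$ of continuous paths $\omega:[0,r^2]\to\R^d$ with $\omega(0)=0$. Every such path belongs to $\mathcal G_0(x,r)$. It belongs to $\mathcal G_{k+1}(x,r)$ if for every $z\in\mathcal Z$ there exist points $y_1,\dots,y_N\in F\cap D(x,r)$, at mutual distances at least $5\rho r$, and times $\tau_1,\dots,\tau_N\in[0,r^2/2]$ such that
\begin{equation}\label{eq:good}
|y_i-x+rz-\omega(\tau_i)|\leq ur,\qquad\omega(\tau_i+\cdot)-\omega(\tau_i)\in\mathcal G_k(y_i,\rho r).
\end{equation}
By induction the sets $\{(x,\omega):\omega\in\mathcal G_k(x,r)\}$ are closed and decrease with $k$. Let $\mathcal G(x,r)=\bigcap_k\mathcal G_k(x,r)$. By compactness, for $\omega\in\mathcal G(x,r)$ we can satisfy \eqref{eq:good} with $\mathcal G$ in place of $\mathcal G_k$.

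\begin{lem}\label{lem:good}
If $\rho$ is small enough then $P(W\in\mathcal G(x,r))\geq a$ for every $x\in F$ and $r\leq r_0$.
\end{lem}

\begin{proof}
Assume the bound for $\mathcal G_k$, for all $x$ and $r$. We prove it for $\mathcal G_{k+1}$. After rescaling we may take $x=0$ and $r=1$. Let $F_0=F\cap D(0,1)$ and fix $z\in\mathcal Z$.

Let $\tau_1$ be the first time when $W$ is in $(F_0+z)^{(u)}$, and let $\tau_{i+1}$ be the first such time in $[\tau_i+\rho^2,\infty)$. Choose $y_i\in F_0$ with $|y_i+z-W(\tau_i)|\leq u$ as a measurable function of $W(\tau_i)$. On the event of Lemma \ref{lem:occupation} we have $\tau_n\leq1/2$ for
\[
n=\lfloor au^{d-s}\rho^{-2}\rfloor\geq c\rho^{-(s+2-d)}.
\]
Call $i$ a success if $\tau_i=\infty$ or $W(\tau_i+\cdot)-W(\tau_i)\in\mathcal G_k(y_i,\rho)$. This is decided by time $\tau_{i+1}$, and it has conditional probability at least $a$ given the path up to $\tau_i$. By Azuma's inequality at least $an/2$ of the first $n$ indices are successes, except with probability $e^{-a^2n/2}$.

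After a visit to a ball of radius $7\rho$, the path has probability at least $c$ of staying outside the ball from $\rho^2$ time units later on. So the number of the points $W(\tau_i)$ in such a ball has a geometric tail. Take a union bound over $C\rho^{-d}$ balls. Except with probability $C\rho^{-d}e^{-c\log^2\rho}$, no ball of radius $6\rho$ contains more than $\log^2\rho$ of these points.

If $|y_i-y_j|<5\rho$ then $|W(\tau_i)-W(\tau_j)|\leq6\rho$. Outside the exceptional events we can therefore select greedily at least $an/(2\log^2\rho)\geq N$ successes whose points $y_i$ are $5\rho$-separated. Summing the exceptional probabilities over $z\in\mathcal Z$ gives $P(W\in\mathcal G_{k+1}(0,1))\geq2a-o(1)$ as $\rho\to0$. The error does not depend on $k$, $x$ or $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\omega\in\mathcal G(x,r)$, and let $g:F\to\R^d$ satisfy
\begin{equation}\label{eq:g}
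\Lip(g-\id)\leq\delta\rho/2,\qquad|g(x)|\leq\delta r.
\end{equation}
Choose $z\in\mathcal Z$ with $|g(x)-rz|\leq ur$, and take $y_i$ and $\tau_i$ as in \eqref{eq:good}. Then
\[
|g(y_i)-\omega(\tau_i)|\leq\delta\rho r/2+2ur=\delta\rho r.
\]
So $g-\omega(\tau_i)$ satisfies \eqref{eq:g} with $(y_i,\rho r)$ in place of $(x,r)$, and we can iterate. We obtain points $y_w\in F$ as in Lemma \ref{lem:cantor} such that $g(y_w)$ is within $\delta r\rho^{|w|}$ of $\omega([0,r^2])$. The limit set is Ahlfors regular of dimension at least $t$, and the bi-Lipschitz map $g$ takes it into $\omega([0,r^2])$.

Let $T$ be the first time when $W$ is in $F$. On $T<\infty$ let $x=W(T)$ and $\omega=W(T+\cdot)-x$. By Lemma \ref{lem:good}, given $x$, with probability at least $a$ we have $\omega\in\mathcal G(x,r_0/j)$ for infinitely many $j$. By Blumenthal's zero-one law this probability is $1$. Fix such an $r=r_0/j$ and let $\varepsilon=\min\{\delta\rho/2,\delta r\}$. For $h$ as in the statement, $g=\id+h-x$ satisfies \eqref{eq:g}.
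\end{proof}

\section{Clusters of near intersections}\label{sec:clusters}

In this section we cut the part of $K$ near $B$ into pieces that can be perturbed independently, and we show that these pieces are small. An \emph{$r$-cluster} of $B$ is a class of $K\cap B^{(r)}$ under the relation of being joined by an $r$-chain in $K\cap B^{(r)}$. There are finitely many $r$-clusters. They are compact and more than $r$ apart.

\subsection{Size of the clusters}

\begin{lem}\label{lem:D}
If $K$ is uniformly disconnected or $\dim_AK<\min\{d,2d-4\}$ then (D) holds.
\end{lem}

\begin{proof}
Let $K'$ be a microset. A non-trivial continuum in $K'$ would give arbitrarily fine chains of a fixed diameter in rescaled copies of $K$. This is impossible in the first case.

In the second case $K'$ is covered by $Cu^{-s}$ balls of radius $u$ for every $u<1$, where $s<\min\{d,2d-4\}$. So $K'$ is a null set, and the compact set $W^{-1}(K')$ almost surely has length zero. In particular it is totally disconnected. Let $I$ and $J$ be disjoint compact intervals in $(0,\infty)$. By the Markov property, a ball of radius $u$ meets both $W(I)$ and $W(J)$ with probability at most $C_{I,J}u^{2d-4}$. Hence $W(I)\cap W(J)\cap K'=\emptyset$ almost surely. Since the starting point is not revisited, $W$ maps $W^{-1}(K')$ homeomorphically onto $K'\cap B$.
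\end{proof}

For $\ell\geq4$ let $X(x,r,\ell)$ be the event that an $r$-chain in $K\cap B^{(r)}$ joins $D(x,\ell r)$ to the complement of $D(x,2\ell r)$. It is increasing. Passing to a subchain shows that it is determined in the annulus $\ell r/2\leq|y-x|\leq3\ell r$. Let
\[
q(\ell)=\sup_{x\in\R^d,\,r>0}(\ell r)^{2-d}\,m(X(x,r,\ell)).
\]
The next proof is a standard renormalisation for dependent percolation, compare \cite{Sz}.

\begin{lem}\label{lem:tail}
Assume (D). For every $\alpha>0$ there are arbitrarily large integers $M$ with $q(M)\leq M^{-\alpha}$.
\end{lem}

\begin{proof}
We first show that $q(\ell)\to0$ as $\ell\to\infty$. Otherwise, rescale the balls $D(x,\ell r)$ along a suitable sequence to $D(0,1)$. We may assume that the rescaled copies of $K$, intersected with $D(0,3)$, converge to a microset $K'$. The rescaled events are determined in $D(0,3)$ and have measure at least $c$. So with positive measure infinitely many of them occur. A Hausdorff limit of the corresponding chains is a connected subset of $K'\cap B$ of diameter at least $1$. This contradicts (D).

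Let $\lambda$ be large. Take an $\ell r$-dense subset of $D(x,3\lambda\ell r)$ with at most $C\lambda^d$ points. If $X(x,r,\lambda\ell)$ occurs then $X(x_1,r,\ell)$ and $X(x_2,r,\ell)$ occur for two of these points with $|x_1-x_2|\geq(\lambda-2)\ell r$. Apply Lemma \ref{lem:upper} with $\rho=3\ell r$, $R=\lambda\ell r/2$ and $k=\lfloor(\lambda/6)^{1/3}\rfloor$. For large $\lambda$ it gives
\[
q(\lambda\ell)\leq\lambda^{3d}\big(q(\ell)^2+\exp(-2\lambda^{1/4})\big).
\]
Let $\lambda_0$ be a large integer and $\lambda_j=2^j\lambda_0$. Choose an integer $\ell_0\geq4$ with $q(\ell_0)\leq\exp(-\lambda_0^{1/4})$, and let $\ell_{j+1}=\lambda_j\ell_j$. By induction $q(\ell_j)\leq\exp(-\lambda_j^{1/4})$. Since $\log\ell_j=O(j^2)$, the statement follows.
\end{proof}

\subsection{Trapped clusters}

Fix $0<\varepsilon<1$.

\begin{defn}
A compact set $H\subseteq K$ is \emph{$r$-trapped} by a closed set $B$ if $B\cap(\id+h)(H)\neq\emptyset$ for every $h:H\to\R^d$ with $|h|\leq\varepsilon r$ and $\Lip h\leq2\varepsilon$. An $r$-cluster is \emph{trapped} if it is $r$-trapped.
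\end{defn}

\begin{lem}\label{lem:trapped}
Let $H$ be $r$-trapped by $B$. Then
\begin{itemize}
\item[i)] $H$ meets a trapped $r$-cluster of $B$,
\item[ii)] $H$ is $r'$-trapped by $B-v$ whenever $r'\leq r/2$ and $|v|\leq\varepsilon r/2$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that no cluster that meets $H$ is trapped. On each of these clusters choose an admissible map $h$ that moves it off $B$. For $x$ and $y$ in different clusters
\[
|h(x)-h(y)|\leq2\varepsilon r\leq2\varepsilon|x-y|.
\]
So the combined map is admissible. Extend it by Remark \ref{rem:kirsz}. The points of $H$ outside the clusters are more than $r$ away from $B$, so they also stay off $B$. This contradiction proves i). For ii), if $h$ is admissible at scale $r'$ then $h+v$ is admissible at scale $r$.
\end{proof}

\section{Degenerate case}\label{sec:deg}

In this section we prove Theorem \ref{thm:nec}. Let $K$ satisfy (P) and (D), fix $0<\varepsilon<1$ and put $b=\kappa\varepsilon/8$. By Lemma \ref{lem:tail} we can fix an integer $M$ with $q(M)\leq M^{-200d^2}$ that is as large as we like in terms of $d$ and $b$. The numerical inequalities below hold once $M$ is large enough. Let
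\[
L=M^{10d},\qquad r_n=L^{-n},\qquad\gamma=L^{-7d},\qquad\eta=L^{-19d}.
\]
Let $\Q_n$ be the family of closed cubes of the grid $(r_n/\sqrt d)\mathbb Z^d$. A cube $Q\in\Q_n$ has diameter $r_n$, a centre $x_Q$, and $L^d$ children in $\Q_{n+1}$. Let
\[
\mathcal N(Q)=\{R\in\Q_n:|x_R-x_Q|\leq4Mr_n\}.
\]
This relation between cubes is symmetric, and $\#\mathcal N(Q)\leq M^{d+1}\leq L$. Let $\mathcal M(Q)$ consist of those children of the cubes of $\mathcal N(Q)$ that meet $K$.

\subsection{The recursion}

Let $Z_n=Z_n(B)$ be the set of $x\in K\cap B$ whose $r_k$-cluster is trapped for every $k\geq n$. Then $Z_n\subseteq Z_{n+1}$. By Lemma \ref{lem:trapped} with $v=0$, a trapped $r_n$-cluster meets a trapped $r_{n+1}$-cluster, and therefore contains it. Iterating and using compactness we get that
\begin{equation}\label{eq:core}
\text{every trapped $r_n$-cluster contains a point of }Z_n.
\end{equation}
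For $Q\in\Q_n$ define the events
\[
A_Q=\{Z_n\cap Q\neq\emptyset\},\qquad X_Q=X(x_Q,r_n,M),\qquad\widetilde A_Q=A_Q\cup X_Q.
\]
They are increasing. They are also closed in the Fell topology, hence measurable. Indeed, chains may be taken of bounded length, so clusters depend upper semicontinuously on the point and on $B$, and not being trapped is an open condition.

If $X_Q$ fails then every $r_k$-cluster with $k\geq n$ that meets $Q$ lies in $D(x_Q,2Mr_n)$. It follows that $\widetilde A_Q$ is determined in $D(x_Q,3Mr_n)$. By the choice of $M$
\begin{equation}\label{eq:X}
m(X_Q)\leq\eta\,r_n^{d-2}.
\end{equation}

Let $Q'$ be a child of $Q\in\Q_n$. By (P) we can fix a vector $v(Q')$ with $|v(Q')|\leq\varepsilon r_n/2$ and $\dist(x_{Q'},K+v(Q'))\geq4br_n$. For $Q''\in\mathcal M(Q)$ let
\[
A(Q',Q'')=\{B-v(Q')\in\widetilde A_{Q''}\}.
\]
This event has the same measure as $\widetilde A_{Q''}$, and it is determined in $D(x_{Q''}+v(Q'),3Mr_{n+1})$. Since $Q''$ meets $K$, both $A(Q',Q'')$ and $X_Q$ are determined in the annulus
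\begin{equation}\label{eq:annulus}
3br_n\leq|y-x_{Q'}|\leq5Mr_n.
\end{equation}
The next lemma says that a trapped intersection needs a second obstacle away from the first.

\begin{lem}\label{lem:second}
Let $Q'$ be a child of $Q\in\Q_n$. If $Z_n\cap Q'\neq\emptyset$ and $X_Q$ fails, then $A(Q',Q'')$ occurs for some $Q''\in\mathcal M(Q)$.
\end{lem}

\begin{proof}
Let $H$ be the $r_n$-cluster of a point of $Z_n\cap Q'$. It is trapped and lies in $D(x_Q,2Mr_n)$. Let $B'=B-v(Q')$. By both parts of Lemma \ref{lem:trapped} there is a trapped $r_{n+1}$-cluster $H'$ of $B'$ that meets $H$. Let $R\in\Q_{n+1}$ contain a point of $H\cap H'$. Then $R\in\mathcal M(Q)$.

If $B'\in X_R$ then take $Q''=R$. Otherwise $H'\subseteq D(x_R,2Mr_{n+1})\subseteq D(x_Q,3Mr_n)$. By \eqref{eq:core} the cluster $H'$ contains a point of $Z_{n+1}(B')$. Take for $Q''$ a cube of $\Q_{n+1}$ that contains this point.
\end{proof}

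For $Q\in\Q_n$ let
\[
p(Q)=r_n^{2-d}m(A_Q),\qquad S(Q)=L^{2-d}\sum_{Q'\text{ child of }Q}p(Q'),\qquad T(Q)=\sum_{R\in\mathcal N(Q)}S(R).
\]
On $A_Q$ the path meets $Q$. Hence $p\leq1$, $S\leq L^2$ and $T\leq L^3$. We call $Q$ \emph{rich} if $S(Q)\geq M^{-d-3}$.

\begin{prop}\label{prop:recursion}
There exists $C_1$, depending only on $d$ and $b$, such that for every cube $Q$
\begin{itemize}
\item[i)] $p(Q)\leq S(Q)$,
\item[ii)] $p(Q)\leq S(Q)-L^{-4d}$ if $Q$ is rich,
\item[iii)] $p(Q)\leq C_1M\,S(Q)T(Q)+L^{-10d}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q\in\Q_n$. Since $Z_n\subseteq Z_{n+1}$, the event $A_Q$ is contained in the union of the events $A_{Q'}$ over the children $Q'$. This gives i).

If $Q$ is rich then the values $p(Q')\leq1$ add up to at least $LM^{-d-3}\geq2$. So two distinct children $Q_1$ and $Q_2$ have $p(Q_i)\geq L^{-d}$. Apply Lemma \ref{lem:lower} to $\widetilde A_{Q_1}$ and $\widetilde A_{Q_2}$ in $D(x_Q,r_n)$, and use \eqref{eq:X}. We get
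\[
S(Q)-p(Q)\geq r_n^{2-d}m(A_{Q_1}\cap A_{Q_2})\geq c\big(L^{2-d}L^{-d}\big)^2-2\eta\geq L^{-4d}.
\]

For iii), Lemma \ref{lem:second} gives
\[
m(A_Q)\leq m(X_Q)+\sum_{Q'}\sum_{Q''\in\mathcal M(Q)}m\big(\widetilde A_{Q'}\cap A(Q',Q'')\big).
\]
There are at most $L^{2d+1}$ terms. By \eqref{eq:annulus} we can apply Lemma \ref{lem:upper} to each, with $\rho=3Mr_{n+1}$, $R=3br_n$ and $k=M$. Together with \eqref{eq:X} this yields
\[
p(Q)\leq\eta+C_1M\big(S(Q)+L^2\eta\big)\big(T(Q)+L^3\eta\big)+L^{2d+1}2^{-M},
\]
and iii) follows.
\end{proof}

\subsection{Heavy cubes}

We call $Q$ \emph{heavy} if $p(Q)>\gamma$, and \emph{light} otherwise. Heavy cubes meet $K$. Let $w(Q)=p(Q)$ for heavy cubes and $w(Q)=0$ for light ones. Define $S_w$ and $T_w$ like $S$ and $T$, with $w$ in place of $p$. Then
\begin{equation}\label{eq:Sw}
S\leq S_w+L^2\gamma,\qquad T\leq T_w+L^3\gamma.
\end{equation}

\begin{lem}\label{lem:expansion}
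Let $\mathcal S\subseteq\Q_n$ be finite, let $\mathcal N=\bigcup_{Q\in\mathcal S}\mathcal N(Q)$ and let $\mathcal S^+$ be the family of children of the cubes of $\mathcal N$. Then
\[
\sum_{\mathcal S^+}w\geq(1+\gamma)L^{d-2}\sum_{\mathcal S}w.
\]
\end{lem}

\begin{proof}
Assume first that $\mathcal N(Q)$ contains no rich cube. Then $T(Q)\leq M^{-2}$, so $C_1MT(Q)\leq1/8$. By Proposition \ref{prop:recursion} iii) and \eqref{eq:Sw}
\begin{align*}
p(Q)&\leq\tfrac18S_w(Q)+C_1ML^2\gamma\big(T_w(Q)+L^3\gamma\big)+L^{-10d}\\
&\leq\tfrac18S_w(Q)+\tfrac14L^3\gamma\,T_w(Q)+\tfrac12\gamma.
\end{align*}
If $Q$ is heavy then the last term is at most $p(Q)/2$. Hence, whether $Q$ is heavy or light,
\begin{equation}\label{eq:poor}
2w(Q)\leq\tfrac12S_w(Q)+L^3\gamma\,T_w(Q).
\end{equation}

Let $\mathcal R$ be the family of rich cubes in $\mathcal N$, and let $\mathcal U=\mathcal N\cap\bigcup_{R\in\mathcal R}\mathcal N(R)$. Then $\mathcal R\subseteq\mathcal U$ and $\#\mathcal U\leq L\,\#\mathcal R$. Inequality \eqref{eq:poor} applies to every $Q\in\mathcal S\setminus\mathcal U$. Each cube appears in at most $L$ of the sums $T_w(Q)$. Therefore
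\[
(1+\gamma)\sum_{\mathcal S}w\leq\sum_{\mathcal U}(p+\gamma)+\frac12\sum_{\mathcal N\setminus\mathcal U}S_w+L^4\gamma\sum_{\mathcal N}S_w.
\]
By Proposition \ref{prop:recursion} i), ii) and \eqref{eq:Sw}
\[
\sum_{\mathcal U}p\leq\sum_{\mathcal U}(S_w+L^2\gamma)-L^{-4d}\,\#\mathcal R.
\]
We bound $L^4\gamma S_w$ by $L^6\gamma$ on $\mathcal U$, and by $S_w/2$ on $\mathcal N\setminus\mathcal U$. This gives
\[
(1+\gamma)\sum_{\mathcal S}w\leq\sum_{\mathcal N}S_w+\big(3L^7\gamma-L^{-4d}\big)\#\mathcal R\leq\sum_{\mathcal N}S_w=L^{2-d}\sum_{\mathcal S^+}w.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:heavy}
There exists $c>0$ such that for every $n$ and every heavy $Q\in\Q_n$ there is a uniformly fat set $F_Q\subseteq K\cap D(x_Q,20Mr_n)$ with $\Cp(F_Q)\geq c\,r_n^{d-2}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:expansion} $k$ times, starting from $\mathcal S=\{Q\}$. The step from level $j$ to level $j+1$ moves the centres by at most $5Mr_j$. Since $w\leq1$, we find at least $\gamma(1+\gamma)^kL^{k(d-2)}$ heavy cubes of $\Q_{n+k}$ with centres in $D(x_Q,10Mr_n)$. A fraction at least $(CM)^{-d}$ of them can be selected so that their centres are $50Mr_{n+k}$-separated. Fix $k$, independently of $Q$ and $n$, so large that this leaves at least $N=L^{k(d-2)}+1$ cubes.

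Repeat the selection from each of these $N$ cubes, and so on. The centres satisfy the assumptions of Lemma \ref{lem:cantor} with $r=10Mr_n$ and $\rho=L^{-k}$. The limit set is Ahlfors regular of dimension greater than $d-2$. It lies in $K$ because heavy cubes meet $K$.
\end{proof}

Let $K^*$ be the Borel set of points $x$ such that, for infinitely many $n$, there is a heavy $Q\in\Q_{n+1}$ with $|x-x_Q|\leq6Mr_n$.

\begin{cor}\label{cor:regular}
Almost surely, if $B\cap K^*\neq\emptyset$ then $B\cap K_R\neq\emptyset$.
\end{cor}

\begin{proof}
Let $x\in K^*$. For infinitely many $n$ the ball $D(x,7Mr_n)$ contains a compact subset of $K_R$ of capacity at least $c\,r_n^{d-2}$. From $x$ this subset is hit with probability at least $c(7M)^{2-d}$. So with positive probability infinitely many of them are hit. The path is transient and does not return to $x$, so on that event it meets $K_R$ at arbitrarily small times. By Blumenthal's zero-one law $P_x(B\cap K_R\neq\emptyset)=1$.

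By Choquet's capacitability theorem, the event $B\cap K^*\neq\emptyset$ agrees almost surely with the event that $B$ meets one of countably many compact subsets of $K^*$. Apply the strong Markov property at their hitting times.
\end{proof}

\subsection{Light cubes}

It remains to show that light cubes alone cannot supply the second obstacle at every scale. For a child $Q'$ of $Q\in\Q_n$ let
\[
\mathcal E(Q')=X_Q\cup\bigcup_{Q''\in\mathcal M(Q)\text{ light}}A(Q',Q'').
\]
This event is determined in the annulus \eqref{eq:annulus}, and
\begin{equation}\label{eq:E}
r_n^{2-d}m(\mathcal E(Q'))\leq\eta+L^3(\gamma+\eta)\leq L^{-4d}.
\end{equation}

\begin{lem}\label{lem:light}
Let $Q_n\in\Q_n$ and assume that $0\notin D(x_{Q_n},7Mr_n)$. Almost surely there is no infinite sequence $Q_n\supseteq Q_{n+1}\supseteq\dots$ with $Q_k\in\Q_k$ such that $\mathcal E(Q_k)$ occurs for every $k>n$.
\end{lem}

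\begin{proof}
Let $f(j)$ be the supremum of $r_l^{2-d}m\big(\bigcap_{k=l+1}^{l+j}\mathcal E(Q_k)\big)$ over all $l\geq0$ and all nested sequences of cubes $Q_k\in\Q_k$. Then $f(1)\leq L^{-4d}$ by \eqref{eq:E}.

Consider a sequence of length $2j+i$ with $i\geq0$, and let $x$ be a point of its smallest cube. By \eqref{eq:annulus} the first $j$ events are determined at distance at least $R=2br_{l+j-1}$ from $x$. The last $j$ events are determined in $D(x,\rho)$ with $\rho=6Mr_{l+j+i}$. We have $R/\rho\geq L^{(i+1)/2}$, so Lemma \ref{lem:upper} applies with $k=M^{i+1}$. It gives
\[
f(2j+i)\leq CM^{i+1}\big(2bL^{i+1}\big)^{2-d}f(j)^2+2^{-M^{i+1}}\leq\tfrac12f(j)^2+\tfrac12L^{-4d\cdot2^{i+1}}.
\]
Let $j_0=1$ and $j_{i+1}=2j_i+i$. Then $j_i=2^{i+1}-i-1$, and by induction
\[
f(j_i)\leq L^{-4d\cdot2^i}\leq L^{-2dj_i}.
\]

There are $L^{dj}$ nested sequences of length $j$ inside $Q_n$. So the event that for every $j$ all the $\mathcal E(Q_k)$ occur along one of them has $m$-measure zero. This event is determined in $D(x_{Q_n},7Mr_n)$. The hitting distribution of that ball from the origin is absolutely continuous with respect to the uniform distribution. Hence the event has probability zero.
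\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By Remark \ref{rem:kirsz}, if the intersection is stable then $K$ is $1$-trapped for some $\varepsilon\in\{1/2,1/3,\dots\}$. So we may fix $\varepsilon$ and work on the event that $K$ is $1$-trapped. By Lemma \ref{lem:trapped} i) and \eqref{eq:core} there is a point $x\in Z_0\subseteq K\cap B$. Choose nested cubes $Q_n\in\Q_n$ that contain $x$.

Since $x\neq0$, the cube $Q_n$ satisfies the assumption of Lemma \ref{lem:light} for every large $n$. There are only countably many cubes, so almost surely $\mathcal E(Q_{n+1})$ fails for infinitely many $n$. For such an $n$ the event $X_{Q_n}$ fails, and $x\in Z_n\cap Q_{n+1}$. By Lemma \ref{lem:second} the event $A(Q_{n+1},Q'')$ occurs for some $Q''\in\mathcal M(Q_n)$. This cube is heavy, because $\mathcal E(Q_{n+1})$ fails. Its centre is within $6Mr_n$ of $x$. Thus $x\in B\cap K^*$, and the statement follows from Corollary \ref{cor:regular}.
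\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $K_R$ is a countable union of sets, each $s$-thick for some $s>d-2$. So $\Leftarrow$ follows from Theorem \ref{thm:suff}. If $d\geq4$ then porosity gives $\dim_AK<d\leq2d-4$. Hence (D) holds in all cases by Lemma \ref{lem:D}, and $\Rightarrow$ follows from Theorem \ref{thm:nec}. The last assertion holds because a non-empty $K_R$ is non-polar.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Proposition \ref{prop:examples}.

\begin{proof}[Proof of part i)]
Let $N\geq3$ be an integer. Consider the set of sums $\sum_{k\geq1}a_kN^{-k}$ with $a_k\in\{0,\dots,N-2\}^d$, where $a_k=0$ whenever $j^3\leq k<j^3+j$ for some $j$. Let $K$ be a translate of this set that avoids the origin. The cylinders of level $k$ have diameter at most $\sqrt d\,N^{-k}$ and are more than $N^{-k-1}$ apart. So $K$ is uniformly disconnected and porous. The prescribed digits have density zero, hence
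\[
\dim_HK=d\log(N-1)/\log N,
\]
which tends to $d$ as $N\to\infty$.

Let $x\in K$ and $r=N^{-j^3}$. The set $K\cap D(x,r)$ lies in one cylinder of level $j^3-1$, and that cylinder has diameter at most $\sqrt d\,N^{1-j}r$. So no subset of $K$ satisfies \eqref{eq:fat}. The statement follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of part ii)]
Let $|x_0|=2$, $\mathcal X_0=\{x_0\}$ and $\rho_0=1$. Let $2c>0$ be the probability that $W([0,1])$ meets $D(x_0,1/20)$. For $j\geq1$ we choose below a number $0<\sigma_j\leq\rho_{j-1}/(100d)$. We put $\rho_j=\sigma_j/(j+3)$ and let $\mathcal X_j$ be the set of points of $\sigma_j\mathbb Z^d$ within $\rho_{j-1}/2$ of $\mathcal X_{j-1}$. Let
\[
K=\bigcap_{j\geq0}\mathcal X_j^{(\rho_j)},
\]
which is a decreasing intersection. For $x\in K$ the set $K\cap D(x,\sigma_j/4)$ lies in a ball of radius $\sigma_j/(j+3)$. Hence $K_R=\emptyset$.

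Call a time $\tau\leq1-\sigma_j^2$ \emph{$j$-dense} if every point of $D(W(\tau),d\sigma_j)$ is within $\rho_j/10$ of $W([\tau,\tau+\sigma_j^2])$. By scaling this has a positive probability that does not depend on $\sigma_j$. These events are independent for disjoint time intervals. So we can choose $\sigma_j$ so small that, with probability at least $1-2^{-j}c$, every point of $W([0,1])$ is within $\rho_{j-1}/10$ of $W(\tau)$ for some $j$-dense $\tau$. With probability at least $c$ this holds for every $j$ and $W([0,1])$ meets $D(x_0,1/20)$. We work on this event.

Let $g=\id+h$, where $h:\R^d\to\R^d$ satisfies $|h|\leq1/20$ and $\Lip h\leq1/2$. Then $g$ is a bijection with $\Lip g^{-1}\leq2$. We find points $x_j\in\mathcal X_j$ such that $g(x_j)$ is within $\rho_j/10$ of $W([0,1])$. This holds for $x_0$. Given $x_{j-1}$, take a $j$-dense $\tau$ with $|W(\tau)-g(x_{j-1})|\leq\rho_{j-1}/5$. Let $x_j$ be a point of $\sigma_j\mathbb Z^d$ nearest to $g^{-1}(W(\tau))$. Then $|x_j-x_{j-1}|\leq\rho_{j-1}/2$ and $|g(x_j)-W(\tau)|\leq d\sigma_j$, so $x_j$ has the required properties. The points $x_j$ converge to some $x\in K$ with $g(x)\in B$. Hence the intersection is stable.
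\end{proof}

\end{document}
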